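\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}

\begin{document}

\title[Gabor Frames on Arbitrary Lattices]
{Gabor Frames on Arbitrary Lattices, Symmetric Windows,
and Totally Positive Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study windows that generate a Gabor frame on every lattice of density
greater than one. If only rectangular lattices are considered, every
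continuous, integrable, totally positive function is such a window.

For arbitrary lattices we prove a converse of the theorem of Lyubarskii,
Seip, and Wallst\'en: the only even windows in the Feichtinger algebra with
this property are the Gaussians. Every other even window fails on uncountably
many lattices of each density $1+2/n$. The first Hermite function has an
analogous characterization among odd windows.

In particular, the frame theorem for totally positive functions does not
extend to arbitrary lattices. We show that on almost every lattice of density
$2$ it fails for some totally positive function of Gaussian type, and that
the hyperbolic secant fails on explicit lattices of every density.

The proof combines a determinant associated with periodic functions in
shift-invariant spaces, the horocycle flow on a modular surface, and zero-free
entire functions.
\end{abstract}

\maketitle

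\section{Introduction}

\subsection{Gabor frames on lattices}

The frame property of the Gaussian is the model for all sharp results in
Gabor analysis. Write $T_xg(t)=g(t-x)$ and
$M_\omega g(t)=e^{2\pi i\omega t}g(t)$. For a window $g\in L^2(\R)$ and a
lattice $\Lambda\subseteq\R^2$, the family
$\cG(g,\Lambda)=\{M_\omega T_xg:(x,\omega)\in\Lambda\}$ is a Gabor frame if,
for some $A,B>0$,
\[
A\|f\|_2^2\le\sum_{(x,\omega)\in\Lambda}|\langle f,M_\omega T_xg\rangle|^2
\le B\|f\|_2^2\qquad\text{for all }f\in L^2(\R).
\]
The density of $\Lambda$ is $D(\Lambda)=1/\mathrm{vol}(\R^2/\Lambda)$. By a
\emph{Gaussian} we mean a function $ce^{-\pi\tau t^2}$ with $c\ne0$ and
$\re\tau>0$. Lyubarskii \cite{Ly} and Seip and Wallst\'en \cite{Se,SW} proved
the following.

\begin{tm}\label{tm:lsw}
If $g$ is a Gaussian, then $\cG(g,\Lambda)$ is a frame if and only if
$D(\Lambda)>1$.
\end{tm}

The standard class of windows is the Feichtinger algebra $M^1$. It consists
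of all $g\in L^2(\R)$ with
\[
\|g\|_{M^1}=\int_{\R^2}|\langle g,M_\omega T_x\varphi\rangle|\,dx\,d\omega
<\infty,\qquad \varphi(t)=2^{1/4}e^{-\pi t^2},
\]
and it contains the Schwartz class. For $g\in M^1$ the condition
$D(\Lambda)>1$ is necessary for the frame property, see \cite{FK}. The
Gaussians therefore have the largest possible set of frame lattices, and one
would like to know which other windows share this property.

Following Daubechies \cite{Da}, the question has been studied mostly for
rectangular lattices $\alpha\Z\times\beta\Z$. There the answer involves total
positivity. The hyperbolic secant \cite{JS} and the totally positive
functions of finite type \cite{GS} generate frames whenever $\alpha\beta<1$.
Gr\"ochenig, Romero, and St\"ockler \cite{GRS} proved the same for totally
positive functions of Gaussian type, by means of a Beurling-type sampling
theorem in shift-invariant spaces. The case of rational $\alpha\beta$ was
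settled in \cite{G23}. Recently de Dios Pont, Gr\"ochenig, Liehr,
Shafkulovska, and Taylor \cite{DGLST} obtained the result for all continuous,
integrable, totally positive functions. A class of rational windows is
treated in \cite{BKL}. Thus on rectangular lattices the Gaussian is one
member of an infinite-dimensional family.

Our main result shows that on arbitrary lattices it is unique among even
windows. A single density suffices to detect it.

\begin{tm}\label{tm:even}
Let $g\in M^1$ be even, let $n\in\N$, and set $\delta=1+2/n$. The following
are equivalent.
\begin{itemize}
\item[(a)] $\cG(g,\Lambda)$ is a frame for every lattice with $D(\Lambda)>1$.
\item[(b)] $\cG(g,\Lambda)$ is a frame for every lattice with
$D(\Lambda)=\delta$.
\item[(c)] There is a line $\ell$ through the origin such that
$\cG(g,\Lambda)$ is a frame for all but finitely many lattices with
$D(\Lambda)=\delta$ and $\Lambda\cap\ell\ne\{0\}$.
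\item[(d)] $g$ is a Gaussian.
\end{itemize}
\end{tm}

A lattice has vectors in only countably many directions. Hence \emph{every
even window in $M^1$ other than a Gaussian fails on uncountably many lattices
of each of the densities} $3,2,\frac53,\frac32,\frac75,\dots$. No density
larger than $3$ can occur in such a statement, because the second Hermite
function generates a frame on every lattice of density $>3$ \cite{GL}.

Condition (c) can be expressed with rectangular lattices. A lattice with a
vertical vector is a sheared rectangular lattice, and a shear amounts to
multiplying the window by a chirp $e^{\pi i\theta t^2}$. So an even window
$g\in M^1$ is a Gaussian as soon as all its chirped versions generate frames
on all rectangular lattices with $\alpha\beta=1/2$.

\subsection{Odd windows}

Lyubarskii and Nes \cite{LN} discovered that an odd window in $M^1$ never
generates a frame at the densities $1+1/n$; see \cite{Fa} for non-rectangular
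lattices. The first Hermite function $te^{-\pi t^2}$ has recently been shown
to be optimal subject to this restriction. Its frame set was determined by
Faulhuber and Petersen \cite{FP}. Liehr, Shafkulovska, and Taylor \cite{LST}
proved that it generates a frame on every lattice whose density is rational,
greater than $1$, and not of the form $1+1/n$. We prove the converse.

\begin{tm}\label{tm:odd}
Let $g\in M^1$ be odd. Let $\delta=1+2/n$ with $n$ odd, or $\delta=1+3/n$
with $n$ coprime to $6$. Then each of the conditions {\rm(b)} and {\rm(c)} of
Theorem~\ref{tm:even} holds if and only if $g(t)=c\,te^{-\pi\tau t^2}$ with
$c\ne0$ and $\re\tau>0$.
\end{tm}

Here the largest density is $4$. It is again optimal, as the third Hermite
function shows \cite{GL}.

The closest earlier results are obstructions that exploit parity. Besides
\cite{LN,Fa}, these include Lemvig's counterexamples for Hermite functions
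and polynomial multiples of Gaussians \cite{Le,Le2}, and the periodic
non-uniqueness sets of Ulanovskii and Zlotnikov \cite{UZ}. As far as we know,
no obstruction was available that applies to all non-Gaussian even windows.

We use parity in an essential way and make no claim about windows without
symmetry. The proof of Theorems~\ref{tm:even} and~\ref{tm:odd} shows that bad
lattices exist, but it does not locate them.

\subsection{Totally positive functions}

A nonzero function $g\in L^1(\R)$ is totally positive if
$\det(g(x_j-y_k))\ge0$ for all finite increasing sequences $(x_j)$ and
$(y_k)$ of equal length. In the terminology of \cite{GRS}, it is of Gaussian
type if
\[
\hat g(\xi)=e^{-c\xi^2}\prod_{j=1}^N(1+2\pi i\delta_j\xi)^{-1},
\qquad c>0,\ \delta_j\in\R,
\]
where $\hat g(\xi)=\int g(t)e^{-2\pi it\xi}\,dt$. Theorem~\ref{tm:even} rules
out an extension of \cite{GS,GRS,DGLST} to arbitrary lattices.

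\begin{cor}\label{cor:tp}
An even, continuous, totally positive function generates a frame on every
lattice of density $>1$ if and only if it is a Gaussian.
\end{cor}

In fact, the lattices on which total positivity guarantees a frame are
exceptional.

\begin{tm}\label{tm:generic}
Let $\delta\in\{2,3\}$. In the space of lattices of density $\delta$ there is
an open dense set of full measure with the following property. For each
$\Lambda$ in this set there is an even totally positive function $g$ of
Gaussian type such that $\cG(g,\Lambda)$ is not a frame.
\end{tm}

For the hyperbolic secant the failure is explicit, and no amount of
oversampling prevents it.

\begin{tm}\label{tm:sech}
Let $g(t)=\sech(\pi t)$. For every $\alpha>0$, the Gabor family of $g$ on the
lattice
\[
\{(\alpha k,\ \sqrt7\,l-\alpha k):k,l\in\Z\}
\]
is not a frame. Moreover, among the lattices of any fixed density, those on
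which some dilate of $g$ fails to generate a frame are dense.
\end{tm}

\subsection{Methods}

The proof of the main theorem has three ingredients.

\smallskip
(i) \emph{Periodic functions in shift-invariant spaces.} At the densities in
question, parity reduces a part of the overdetermined sampling problem to a
square linear system. This counting idea comes from \cite{LN}. The
determinant $\Theta(g)$ of the system does not vanish when the Gabor family
is a frame. As a function of the lattice it is a polynomial in theta series,
so its zero set lives on a quotient $\Gamma\backslash\SL(2,\R)$ of finite
volume.

\smallskip
(ii) \emph{The horocycle flow.} Along a closed horocycle the determinant is
the boundary value of a holomorphic function on a disc. Moving into the disc
corresponds to multiplying the window by a Gaussian. If there are no zeros on
the boundary, the number of interior zeros does not change when the horocycle
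is expanded. On the other hand, long horocycles equidistribute, so a single
interior zero would be reproduced arbitrarily often. It follows that
\emph{the absence of zeros is preserved under multiplication by Gaussians}.
This is the main new step.

\smallskip
(iii) \emph{Zero-free entire functions.} By (ii) we may apply Gaussian
integral operators to the window, that is, elements of Howe's oscillator
semigroup \cite{Ho}. In a suitable limit the determinant becomes a product of
values of the Bargmann transform, up to Gaussian factors. This transform then
has no zeros outside the origin, and Hadamard's theorem identifies the
window. The last argument is the one used in Hudson's theorem on Wigner
distributions \cite{Hu}.

\smallskip
The determinant is constructed in Section~\ref{sec:det}.
Section~\ref{sec:horo} contains step (ii). Theorems~\ref{tm:even}
and~\ref{tm:odd} are proved in Section~\ref{sec:gauss}, and the results on
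totally positive functions in Section~\ref{sec:tp}. Three lemmas of a
classical nature are proved in the Appendix.

\section{Gabor frames and periodic functions in shift-invariant spaces}
\label{sec:det}

\subsection{The Feichtinger algebra and metaplectic operators}

We use the following standard properties of $M^1$, see \cite{Gbook}. It is a
Banach algebra under pointwise multiplication, it is invariant under the
Fourier transform, and time-frequency shifts act on it isometrically and
strongly continuously. Its elements are continuous and satisfy
\begin{equation}\label{eq:amalgam}
\sum_{k\in\Z}\max_{t\in[k,k+1]}|h(t)|\le C\|h\|_{M^1}.
\end{equation}
In particular, a Dirac comb on an arithmetic progression with bounded
coefficients belongs to the dual space $M^\infty$. The pairing
$\langle h,u\rangle$ extends the inner product and is linear in $h$.

For $\re s\ge0$ we write
\[
E_sh(t)=e^{-\pi st^2}h(t).
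\]
For $h\in M^1$ the map $s\mapsto E_sh$ is holomorphic from $\{\re s>0\}$ to
$M^1$, by the algebra property. Moreover $E_sh\to h$ in $M^1$ as
$s\downarrow0$, since on the Fourier side $E_s$ is the convolution with an
approximate identity.

We need one direction of the characterization of Gabor frames in \cite{G07}.

\begin{tm}\label{tm:noineq}
Let $h\in M^1$ and let $\Lambda$ be a lattice. If $\cG(h,\Lambda)$ is a
frame, then no nonzero $u\in M^\infty$ annihilates all its elements.
\end{tm}

Set $\rho(x,\omega)=e^{-\pi ix\omega}M_\omega T_x$ and
$[z,w]=z_1w_2-z_2w_1$, so that
\begin{equation}\label{eq:weyl}
\rho(z)\rho(w)=e^{-\pi i[z,w]}\rho(z+w).
\end{equation}
For every $S\in G:=\SL(2,\R)$ there is a unitary operator $U_S$, unique up to
a scalar, with $U_S\rho(z)U_S^{-1}=\rho(Sz)$, see \cite[Chapter~4]{Fo}. These
metaplectic operators extend to tempered distributions and preserve parity.
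The scalar is irrelevant for us, and locally we choose it so that $U_S$
depends continuously on $S$. The Fourier transform is a metaplectic operator,
and the matrices
\[
n_\theta=\begin{pmatrix}1&0\\ \theta&1\end{pmatrix},\qquad
d_a=\begin{pmatrix}1/a&0\\0&a\end{pmatrix}
\]
correspond to the chirp $E_{-i\theta}$ and to the dilation
$D_ah(t)=|a|^{1/2}h(at)$. By the definition of $U_S$,
\begin{equation}\label{eq:cov}
\cG(h,\Lambda)\text{ is a frame}\iff\cG(U_Sh,S\Lambda)\text{ is a frame}.
\end{equation}

\begin{lemma}\label{lem:cont}
The operators $U_S$ preserve $M^1$, and $(S,h)\mapsto U_Sh\in M^1$ is jointly
continuous.
\end{lemma}

This is well known. A short proof is given in the Appendix.

\subsection{A determinant}

We treat both parities together. Let $\nu\in\{0,1\}$, and let $M^1_\nu$ be the
space of all $h\in M^1$ with $h(-t)=(-1)^\nu h(t)$. Fix a density $\delta$ as
in Theorem~\ref{tm:even} if $\nu=0$, and as in Theorem~\ref{tm:odd} if
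$\nu=1$. Write $\delta=q/p$ in lowest terms, and set
\[
\alpha=p/q,\qquad \Lambda_0=\alpha\Z\times\Z,\qquad m=\lceil p/2\rceil .
\]
There are three cases, and in each of them we choose a point $x_0$:
\[
\begin{array}{llll}
\text{(I)}&\nu=0,&q=p+1,&x_0=\alpha/2,\\
\text{(II)}&\nu\in\{0,1\},&q=p+2,\ p\text{ odd},&x_0=\alpha/2,\\
\text{(III)}&\nu=1,&q=p+3,\ p\text{ odd},&x_0=\alpha.
\end{array}
\]
Let $x_j=x_0+\alpha j$ for $j\in\Z$. The inequality $0<x_j<p/2$ means
$0<2j+1<q$ in the cases (I) and (II), and $0<j+1<q/2$ in the case (III). In
all cases we obtain
\begin{equation}\label{eq:points}
(x_0+\alpha\Z)\cap(0,p/2)=\{x_0,\dots,x_{m-1}\}.
\end{equation}
None of these $m$ points is an integer, because $p$ and $q$ are coprime and
$q$ does not divide $2j+1$, respectively $j+1$.

Set $\varepsilon=-(-1)^\nu$, and consider the sequences $c=(c_l)_{l\in\Z}$
with
\begin{equation}\label{eq:c}
c_{-l}=c_l,\qquad c_{l+p}=\varepsilon c_l .
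\end{equation}
If $p$ is even, we are in case (I), so $\varepsilon=-1$ and $c_{p/2}=0$.
Hence in all cases the values $c_0,\dots,c_{m-1}$ determine $c$ and can be
prescribed freely. Let $c^{(0)},\dots,c^{(m-1)}$ be the corresponding basis.
The sequence $c^{(k)}$ is supported on $\pm k+p\Z$, takes values in
$\{0,\pm1\}$, and satisfies $c^{(k)}_k=1$. For $h\in M^1_\nu$ we define
\begin{equation}\label{eq:theta}
A_{jk}(h)=\sum_{l\in\Z}c^{(k)}_l\,h(x_j-l),\qquad
\Theta(h)=\det\big(A_{jk}(h)\big)_{j,k=0}^{m-1}.
\end{equation}
By \eqref{eq:amalgam}, $\Theta$ is a continuous homogeneous polynomial on
$M^1_\nu$.

\begin{lemma}\label{lem:obstruction}
Let $g\in M^1_\nu$ and $S\in G$. If $\Theta(U_Sg)=0$, then
$\cG(g,S^{-1}\Lambda_0)$ is not a frame.
\end{lemma}

\begin{proof}
Let $h=U_Sg$. There is a sequence $c\ne0$ satisfying \eqref{eq:c} such that
$f=\sum_lc_lh(\cdot-l)$ vanishes at $x_0,\dots,x_{m-1}$. We have
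\[
f(-x)=(-1)^\nu f(x),\qquad f(x+p)=\varepsilon f(x),
\]
and therefore $f(p-x)=-f(x)$. In particular $f(p/2)=0$. The point $0$ belongs
to $x_0+\alpha\Z$ only in case (III), and then $f$ is odd. By
\eqref{eq:points}, $f$ vanishes on $(x_0+\alpha\Z)\cap[0,p/2]$.

Both the zero set of $f$ and the set $x_0+\alpha\Z$ are invariant under
$x\mapsto-x$ and $x\mapsto x+p$. Hence $f(x_j)=0$ for all $j\in\Z$. The
nonzero comb $u=\sum_l\overline{c_l}\,\delta_{x_0-l}$ now satisfies
\[
\langle M_kT_{-\alpha j}h,u\rangle=e^{2\pi ikx_0}f(x_j)=0
\qquad\text{for all }j,k\in\Z .
\]
The claim follows from Theorem~\ref{tm:noineq} and \eqref{eq:cov}.
\end{proof}

\subsection{Modular invariance}

Let $K=2pq$, and let $\cD$ be the space of $K$-periodic Dirac combs supported
on $K^{-1}\Z$. Each $A_{jk}$ is the pairing with an element of $\cD$. The
next lemma is a form of the transformation law of theta series. It is proved
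in the Appendix.

\begin{lemma}\label{lem:modular}
If $\gamma\in\SL(2,\Z)$ and $\gamma\equiv I \pmod{2K^2}$, then $U_\gamma$
acts on $\cD$ as a nonzero scalar.
\end{lemma}

We set
\[
L=2K^2,\qquad \Gamma=\{\gamma\in\SL(2,\Z):\gamma\equiv\pm I \pmod L\}.
\]
The operator $U_{-I}$ is a multiple of the reflection, so it acts on
$M^1_\nu$ as a scalar. Together with Lemma~\ref{lem:modular} this gives
\begin{equation}\label{eq:invariance}
\Theta(U_\gamma h)=\chi(\gamma)\,\Theta(h),\qquad
\gamma\in\Gamma,\ h\in M^1_\nu,
\end{equation}
with constants $\chi(\gamma)\ne0$. Thus the condition $\Theta(U_Sh)=0$
depends only on the coset $\Gamma S$.

\section{Zero-free determinants and the horocycle flow}\label{sec:horo}

The space $X=\Gamma\backslash G$ is the unit tangent bundle of a hyperbolic
surface of finite area. Let $\mu$ be its invariant probability measure. We
recall three classical facts.

\begin{tm}\label{tm:flows}
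\mbox{}
\begin{itemize}
\item[(a)] {\rm(Hedlund \cite{He}, see also \cite{DS}.)} Every orbit
$\theta\mapsto\Gamma Sn_\theta$ of the horocycle flow is periodic or dense
in $X$.
\item[(b)] {\rm(Sarnak \cite{Sa}.)} Long closed horocycles equidistribute.
In particular, for every open set $V\subseteq X$,
\[
\liminf_{a\downarrow0}\frac1L\,
\big|\{\theta\in[0,L]:\Gamma n_\theta d_a\in V\}\big|\ge\mu(V).
\]
\item[(c)] {\rm(Hopf \cite{Hopf}.)} The geodesic flow
$\Gamma S\mapsto\Gamma Sd_a$, $a>0$, is ergodic.
\end{itemize}
\end{tm}

Concerning (b), note that $n_L\in\Gamma$ and
$n_\theta d_a=d_an_{\theta/a^2}$. The points $\Gamma n_\theta d_a$ therefore
form a periodic orbit of length $L/a^2$.

We call a lattice \emph{vertical} if it contains a nonzero vector
$(0,\omega)$. If the orbit of $\Gamma S$ is periodic, then $S^{-1}\Lambda_0$
is vertical. Indeed, $Sn_\theta S^{-1}$ is then an integer matrix for some
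$\theta\ne0$. Its fixed line $S(\{0\}\times\R)$ is rational, and so it
contains a nonzero point of $\Lambda_0$.

The following proposition is the key to the main results.

\begin{prop}\label{prop:key}
Let $g\in M^1_\nu$. Assume that only finitely many vertical lattices are of
the form $S^{-1}\Lambda_0$ with $\Theta(U_Sg)=0$. Then
\[
\Theta(U_SE_sg)\ne0\qquad\text{for all $S\in G$ and all $s$ with }\re s>0 .
\]
\end{prop}

\begin{proof}
Set $H_S(s)=\Theta(U_SE_sg)$ for $\re s>0$. This function is holomorphic in
$s$, and jointly continuous in $(S,s)$ by Lemma~\ref{lem:cont}. By
\eqref{eq:invariance}, its zeros depend only on $\Gamma S$.

\smallskip
\noindent{\bf Step 1.} \emph{No $H_S$ vanishes identically.}
The set $Y=\{\Gamma S:H_S\equiv0\}$ is closed. It is invariant under the
horocycle flow, because $H_{Sn_\theta}(s)$ is a nonzero multiple of
$H_S(s-i\theta)$. Suppose that $Y\neq\emptyset$. By
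Theorem~\ref{tm:flows}(a), $Y$ contains a periodic orbit or $Y=X$. In both
cases it contains a periodic orbit $\{\Gamma Sn_\theta:\theta\in\R\}$.

Letting $s\downarrow0$, we find $\Theta(U_{Sn_\theta}g)=0$ for all $\theta$.
The lattices $n_{-\theta}S^{-1}\Lambda_0$ are vertical, and there are
infinitely many of them. This contradicts the assumption.

\smallskip
\noindent{\bf Step 2.} \emph{Counting zeros along closed horocycles.}
For $a>0$ and $\re s\ge0$, let $\zeta=e^{-\pi s/K^2}$. Then
\[
A_{jk}(E_sD_ag)=\sum_{l\in\Z}c_l^{(k)}\,D_ag(x_j-l)\,\zeta^{K^2(x_j-l)^2},
\]
and all exponents are nonnegative integers. By \eqref{eq:amalgam} it follows
that
\[
\Theta(E_sD_ag)=P_a(e^{-\pi s/K^2}),
\]
where $P_a$ is continuous on the closed unit disc and holomorphic in its
interior. By Lemma~\ref{lem:cont}, the map $a\mapsto P_a$ is continuous in
the supremum norm.

The values of $P_a$ on the unit circle correspond to $s=-i\theta$. Up to
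nonzero factors they are the numbers $\Theta(U_{n_\theta d_a}g)$. The lattice
$(n_\theta d_a)^{-1}\Lambda_0$ meets the vertical axis in
$\{0\}\times a^{-1}\Z$, so it is vertical and determines $a$. By assumption
there is therefore an $a_0>0$ such that $P_a$ has no zero on the unit circle
for $0<a<a_0$. By Rouch\'e's theorem, \emph{the number $N$ of zeros of $P_a$
in the disc is finite and independent of $a\in(0,a_0)$}.

\smallskip
\noindent{\bf Step 3.} \emph{One zero produces too many zeros.}
Suppose that $H_{S_0}(s_0)=0$ with $\re s_0>0$. By Step~1 this zero is
isolated. Rouch\'e's theorem provides $r\in(0,\re s_0)$ and an open
neighborhood $V$ of $\Gamma S_0$ such that $H_S$ has a zero in the disc
$|s-s_0|<r$ whenever $\Gamma S\in V$.

By Theorem~\ref{tm:flows}(b), the set
$J_a=\{\theta\in[0,L]:\Gamma n_\theta d_a\in V\}$ has measure at least
$L\mu(V)/2$ for all small $a$. Fix $a<a_0$ so small that $|J_a|>4Nra^2$. We
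can then choose, one after the other, points
$\theta_0,\dots,\theta_N\in J_a$ with
\begin{equation}\label{eq:separated}
\operatorname{dist}(\theta_j-\theta_k,L\Z)>2ra^2\qquad\text{for }j\ne k .
\end{equation}
For each $j$, let $s_j'$ be a zero of $H_{n_{\theta_j}d_a}$ with
$|s_j'-s_0|<r$. Since
\[
E_{-i\theta}D_aE_s=E_{a^2s-i\theta}D_a,
\]
the function $P_a$ vanishes at the points
\[
\zeta_j=\exp\big(-\pi(a^2s_j'-i\theta_j)/K^2\big),\qquad j=0,\dots,N,
\]
of the open unit disc. By \eqref{eq:separated}, the numbers
$\im(a^2s'_j-i\theta_j)$ are distinct modulo $L=2K^2$. Hence the $\zeta_j$
are $N+1$ distinct zeros of $P_a$, which contradicts Step~2.
\end{proof}

\section{Characterization of the Gaussian and of the first Hermite function}
\label{sec:gauss}

We consider the class
\[
\cP=\{h\in M^1_\nu:\Theta(U_Sh)\ne0\text{ for all }S\in G\}.
\]
By definition, it is invariant under metaplectic operators and under
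multiplication by nonzero scalars. By Proposition~\ref{prop:key}, it is
invariant under multiplication by Gaussians. Conjugating with the Fourier
transform, we see that it is also invariant under convolution with Gaussians.

To $h\in M^1_\nu$ we associate the entire function
\begin{equation}\label{eq:F}
F(z)=\int_\R h(y)\,e^{-\pi y^2+2\pi yz}\,dy,\qquad
|F(z)|\le\|h\|_1\,e^{\pi(\re z)^2}.
\end{equation}
Up to a zero-free factor, this is the Bargmann transform of $h$. It has the
same parity as $h$.

\begin{lemma}\label{lem:zerofree}
If $h\in\cP$, then $F$ has no zeros in $\C\setminus\{0\}$.
\end{lemma}

\begin{proof}
For $w=a+ib\ne0$ and $\sigma>a^2$, let
\[
h_{\sigma,w}(t)=e^{-\pi\sigma t^2}F(wt).
\]
We first check that $h_{\sigma,w}\in\cP$. If $a=0$, this follows from
$F(ibt)=\widehat{E_1h}(-bt)$. If $a\ne0$, then
\[
-\pi y^2+2\pi wty=-\pi\frac wa(at-y)^2+\pi awt^2+\pi i\frac ba\,y^2 .
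\]
With $\phi(t)=e^{-\pi(w/a)t^2}$ this gives
\[
h_{\sigma,w}(t)=e^{-\pi(\sigma-aw)t^2}\,\big(\phi*E_{-ib/a}h\big)(at).
\]
Since $\re(w/a)=1$ and $\re(\sigma-aw)=\sigma-a^2>0$, all operations on the
right preserve $\cP$.

Now fix $R>0$. For $\sigma>R^2$, the function $w\mapsto\Theta(h_{\sigma,w})$
is holomorphic in the disc $|w|<R$ by \eqref{eq:F}. We have just seen that it
has no zeros in $0<|w|<R$. We determine its behavior as $\sigma\to\infty$.

Let $0\le j,k\le m-1$. Since $0<x_j<p/2$ and $0\le k<p/2$, the unique point
of $\pm k+p\Z$ closest to $x_j$ is $k$. By \eqref{eq:F} and dominated
convergence,
\[
A_{jk}(h_{\sigma,w})
=e^{-\pi\sigma(x_j-k)^2}\Big(F\big((x_j-k)w\big)+o(1)\Big),
\]
uniformly for $|w|\le R$. The $x_j$ are strictly increasing. By the
rearrangement inequality, the identity is therefore the only permutation
$\kappa$ of $\{0,\dots,m-1\}$ that minimizes $\sum_j(x_j-\kappa(j))^2$. With
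$t_j=x_j-j$, the expansion of the determinant yields
\[
\lim_{\sigma\to\infty}e^{\pi\sigma\sum_jt_j^2}\,\Theta(h_{\sigma,w})
=\prod_{j=0}^{m-1}F(t_jw),
\]
uniformly for $|w|\le R$.

We have $t_j\ne0$, because $x_j\notin\Z$. We also have $F\not\equiv0$,
because $h\ne0$. So the limit does not vanish identically. By Hurwitz's
theorem it has no zeros in $0<|w|<R$. As $R$ was arbitrary, the lemma
follows.
\end{proof}

\begin{prop}\label{prop:class}
Every $h\in\cP$ has the form $h(t)=c\,t^\nu e^{-\pi\tau t^2}$ with $c\ne0$
and $\re\tau>0$.
\end{prop}

\begin{proof}
If $E_sh$ has this form for some $s>0$, then so does $h$; the condition
$\re\tau>0$ is forced by $h\in L^1$. We may thus replace $h$ by $E_sh$.

The function $y^\nu h(y)$ is even and nonzero. By the uniqueness theorem for
the Laplace transform, $\int y^\nu h(y)e^{-\pi(1+s)y^2}\,dy\ne0$ for some
$s>0$. After the replacement, $F$ vanishes at the origin exactly to the order
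$\nu$. By Lemma~\ref{lem:zerofree} and \eqref{eq:F}, the function
$F(z)/z^\nu$ is entire, even, zero-free, and of order at most $2$. Hadamard's
theorem gives $F(z)=Cz^\nu e^{bz^2}$ with $C\neq0$. Consequently
\[
\widehat{E_1h}(\xi)=F(-i\xi)=C(-i\xi)^\nu e^{-b\xi^2}.
\]
The Riemann--Lebesgue lemma implies $\re b>0$, and Fourier inversion
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{tm:even} and~\ref{tm:odd}]
The functions $ct^\nu e^{-\pi\tau t^2}$ are exactly the nonzero multiples of
the metaplectic images of $t^\nu e^{-\pi t^2}$. For $\nu=0$ they satisfy (a)
by Theorem~\ref{tm:lsw}. For $\nu=1$ they satisfy (b), by \eqref{eq:cov} and
the theorem from \cite{LST} stated in the introduction; note that the
densities in Theorem~\ref{tm:odd} are not of the form $1+1/k$. The
implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are trivial.

Assume (c). After applying a metaplectic operator, we may suppose that $\ell$
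is the vertical axis. By Lemma~\ref{lem:obstruction}, $g$ satisfies the
hypothesis of Proposition~\ref{prop:key}. Hence $E_1g\in\cP$. By
Proposition~\ref{prop:class}, $E_1g$ has the required form, and therefore so
does $g$.
\end{proof}

\section{Totally positive windows on non-rectangular lattices}\label{sec:tp}

\begin{proof}[Proof of Corollary~\ref{cor:tp}]
By Schoenberg's factorization \cite{Sch}, an even totally positive function
satisfies
\[
\hat g(\xi)=Ce^{-c\xi^2}\prod_j(1+b_j\xi^2)^{-1},\qquad
c,b_j\ge0,\quad 0<c+\sum_jb_j<\infty .
\]
Thus $g$ is the convolution of a finite measure with a Gaussian or with a
two-sided exponential. Both functions belong to $M^1$, and so does $g$. Now
Theorem~\ref{tm:even} applies.
\end{proof}

\subsection{Generic lattices}

\begin{proof}[Proof of Theorem~\ref{tm:generic}]
Here $\nu=0$ and $p=m=1$. The determinant is linear:
$\Theta(h)=\langle h,u\rangle$ for even $h$, where
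\[
u=\frac12\sum_{l\in\Z}(-1)^l(\delta_{x_0-l}+\delta_{l-x_0})\in\cD,
\qquad x_0=\frac1{2q}.
\]
The distribution $u_S=U_S^{-1}u$ is even and nonzero, and
$\Theta(U_Sh)=\langle h,u_S\rangle$.

We work on the Fourier side. Let $\cT$ be the set of all finite products
\[
e^{-\pi\sigma t^2}\prod_j(1+b_jt^2)^{-1},\qquad\sigma,b_j>0 .
\]
These are Fourier transforms of even totally positive functions of Gaussian
type. Let $B\subseteq X$ be the set of all $\Gamma S$ such that $u_S$
annihilates some element of $\cT$.

It suffices to show that $B$ has an interior point. Indeed, $B$ is invariant
under the geodesic flow, since $\cT$ is invariant under $t\mapsto at$. By
Theorem~\ref{tm:flows}(c) the interior of $B$ then has full measure, and in
particular it is dense. The map $S\mapsto S^{-1}\Lambda_0$ is a covering of
the space of lattices of density $\delta$. The theorem thus follows from
Lemma~\ref{lem:obstruction} and from \eqref{eq:cov}, applied to the Fourier
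transform.

\smallskip
\noindent{\bf Step 1.} \emph{Two observations.}
First, let $\psi\in\cT$ and let $v$ be an even tempered distribution. Then
\begin{equation}\label{eq:moments}
\langle t^{2k}\psi,v\rangle=0\ \text{ for all }k\ge0
\quad\Longrightarrow\quad v=0 .
\end{equation}
Indeed, the Fourier transform of $\psi v$ is an even entire function with
vanishing Taylor series, and $\psi$ has no zeros.

Second, call $S$ \emph{exceptional} if $u_S$ is a multiple of a real
distribution. The distribution $u_S$ is fixed by $\rho(z)$ for all
$z\in S^{-1}(2K\Z^2)$. If $S$ is exceptional, complex conjugation shows that
it is also fixed by $\rho(Qz)$, where $Q=\operatorname{diag}(1,-1)$. By
\eqref{eq:weyl}, this forces $[z,Qz']\in\Z$ for all
$z,z'\in S^{-1}(2K\Z^2)$. Hence $SQS^{-1}$ is a rational matrix. The
exceptional matrices therefore lie in countably many cosets of the diagonal
group. In particular, for almost every $S$, none of the matrices $Sn_\theta$,
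$\theta\in\R$, is exceptional.

\smallskip
\noindent{\bf Step 2.} \emph{A non-exceptional zero.}
Let $\psi_0(t)=(1+t^2)^{-1}$ and $H_S(s)=\langle E_s\psi_0,u_S\rangle$.
Differentiation at $s=1$ and \eqref{eq:moments} show that no $H_S$ vanishes
identically. By Proposition~\ref{prop:class} we have $E_1\psi_0\notin\cP$, so
$H_{S_0}(1)=0$ for some $S_0$.

By Rouch\'e's theorem, $H_S$ has a zero $\sigma-i\theta$ with $\sigma>0$ for
every $S$ near $S_0$. By Step~1 we can choose $S$ such that $S_1=Sn_\theta$
is not exceptional. With $\psi=E_\sigma\psi_0\in\cT$, we then have
$\langle\psi,u_{S_1}\rangle=0$.

We claim that the real-linear map
\begin{equation}\label{eq:onto}
P\longmapsto\langle t^2P(t^2)\psi,u_{S_1}\rangle
\end{equation}
from the real polynomials to $\C$ is onto. Otherwise, for some
$\lambda\ne0$, all numbers $\langle t^{2k}\psi,\lambda u_{S_1}\rangle$ with
$k\ge0$ would be real. Then \eqref{eq:moments} would give
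$\im(\lambda u_{S_1})=0$, and $S_1$ would be exceptional. We fix $r$ such
that \eqref{eq:onto} is already onto for polynomials of degree $<r$.

\smallskip
\noindent{\bf Step 3.} \emph{A zero that is stable within $\cT$.}
Let $b=(b_1,\dots,b_r)$ have distinct positive entries, and set
$R_b(t)=\prod_j(1+b_jt^2)^{-1}$. As $b\to0$, the functions
$s\mapsto\langle E_s(R_b\psi),u_{S_1}\rangle$ converge uniformly near $s=0$
to a function with an isolated zero at $0$. For small $b$ they therefore have
zeros $\sigma_b-i\theta_b$, which tend to $0$. Put $S_b=S_1n_{\theta_b}$ and
\[
\Psi_b(S,b')=\langle E_{\sigma_b}(R_{b'}\psi),u_S\rangle ,
\]
so that $\Psi_b(S_b,b)=0$.

By partial fractions, the real span of the derivatives
$\partial R_b/\partial b_j$ consists of the functions $t^2P(t^2)R_b(t)^2$
with $P$ real and $\deg P<r$. Hence the derivative of
$b'\mapsto\Psi_b(S_b,b')$ at $b$ has the same range as the map
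\[
P\longmapsto\langle t^2P(t^2)\,E_{\sigma_b}(R_b^2\psi),u_{S_b}\rangle,
\qquad\deg P<r .
\]
This map converges to \eqref{eq:onto} as $b\to0$, so it is onto for small
$b$. Fix such a $b$ with $\sigma+\sigma_b>0$. By the implicit function
theorem, for every $S$ near $S_b$ there is a $b'$ near $b$ with
$\Psi_b(S,b')=0$. Since $E_{\sigma_b}(R_{b'}\psi)\in\cT$, the coset
$\Gamma S_b$ is an interior point of $B$.
\end{proof}

\subsection{The hyperbolic secant}

The following integral is due to Ramanujan \cite{Ra}. We verify it in the
Appendix.

\begin{lemma}\label{lem:ramanujan}
For $y\in\R$,
\[
\int_\R\frac{e^{\pi it^2+2\pi iyt}}{\cosh\pi t}\,dt
=\frac{e^{-\pi i/4}+ie^{-\pi iy^2}}{\cosh\pi y}.
\]
\end{lemma}

Our observation is that the zeros of this function contain a full arithmetic
progression. A chirped hyperbolic secant is therefore subject to the same
type of obstruction as a B-spline with an integer modulation parameter
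\cite{GJKP}.

\begin{proof}[Proof of Theorem~\ref{tm:sech}]
Let $h(t)=e^{\pi it^2}g(t)$. By Lemma~\ref{lem:ramanujan}, $\hat h(y)=0$
whenever $y^2\in\frac74+2\Z$. This holds for all $y=\sqrt7\,(l+\frac12)$ with
$l\in\Z$, since then $y^2=7l(l+1)+\frac74$. Poisson's summation formula gives
\[
\sum_{k\in\Z}(-1)^k\,h\big(t+k/\sqrt7\big)=0\qquad\text{for all }t\in\R .
\]
Let $v=\sum_k(-1)^ke^{-\pi ik^2/7}\delta_{k/\sqrt7}$. If
$x+\omega\in\sqrt7\,\Z$, then
\[
\langle M_\omega T_xg,v\rangle
=e^{-\pi ix^2}\sum_{k\in\Z}(-1)^k\,h\big(k/\sqrt7-x\big)=0 .
\]
By Theorem~\ref{tm:noineq}, $g$ does not generate a frame on any lattice
contained in the lines $x+\omega\in\sqrt7\,\Z$. This proves the first claim.

For the second claim, let
$\Lambda^*=\{\eta:\eta\cdot\lambda\in\Z\text{ for all }\lambda\in\Lambda\}$.
Suppose that $\Lambda^*$ contains a vector $\eta$ with $\eta_1>0$ and
$\eta_1\eta_2=1/7$, and set $a=\sqrt7\,\eta_1$. Then $d_a^{-1}\Lambda$ is
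contained in the above lines, so $\cG(D_ag,\Lambda)$ is not a frame.

For an arbitrary $\Lambda$, choose vectors $\eta\in\Lambda^*$ with
$\eta_1\to\infty$ and $\eta_2$ bounded. The shear $n_\theta$ with
$\theta=(7\eta_1^2)^{-1}-\eta_2/\eta_1$ maps $\eta$ to a vector of the
required kind. It preserves the density, and $\theta\to0$. Hence $\Lambda$ is
a limit of lattices of the same density on which a dilate of $g$ fails.
\end{proof}

\section{Appendix}

\subsection{Metaplectic operators: postponed proofs}

\begin{proof}[Proof of Lemma~\ref{lem:cont}]
The inversion formula for the short-time Fourier transform gives
\[
U_Sh=\int_{\R^2}\langle h,\rho(z)\varphi\rangle\,\rho(Sz)U_S\varphi\,dz .
\]
The function $U_S\varphi$ is a Gaussian whose parameters depend continuously
on $S$. Hence it depends continuously on $S$ in the norm of $M^1$. The
integral therefore converges in $M^1$, and
$\|U_Sh\|_{M^1}\le\|h\|_{M^1}\|U_S\varphi\|_{M^1}$. Continuity in $S$ follows
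by dominated convergence. Together with the norm estimate, this gives joint
continuity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:modular}]
The space $\cD$ consists exactly of the distributions fixed by $\rho(K,0)$
and $\rho(0,K)$. By \eqref{eq:weyl}, it is invariant under $\rho(z)$ for all
$z\in K^{-1}\Z^2$. For such $z$ and for $w\in2K\Z^2$ we have $[z,w]\in2\Z$,
and $\rho(w)$ is the identity on $\cD$. Thus $\rho(z+w)=\rho(z)$ on $\cD$.

If $\gamma\equiv I\pmod{2K^2}$, then $\gamma^{-1}z-z\in2K\Z^2$. Consequently
\[
\rho(z)U_\gamma v=U_\gamma\rho(\gamma^{-1}z)v=U_\gamma\rho(z)v,
\qquad v\in\cD,\ z\in K^{-1}\Z^2 .
\]
The choices $z=(K,0)$ and $z=(0,K)$ show that $U_\gamma$ maps $\cD$ into
itself.

The combs $\sum_k\delta_{j/K+Kk}$, $0\le j<K^2$, form a basis of $\cD$. In
this basis $\rho(0,1/K)$ is diagonal with the distinct eigenvalues
$e^{2\pi ij/K^2}$, and $\rho(1/K,0)$ is a cyclic permutation. An operator
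that commutes with both is a scalar. The scalar is nonzero because $U_\gamma$
is invertible.
\end{proof}

\subsection{Ramanujan's integral: postponed proof}

\begin{proof}[Proof of Lemma~\ref{lem:ramanujan}]
Let $f(t)$ be the integrand, and set
\[
k(t)=\frac{f(t)}{1-e^{-2\pi(t+y)}}.
\]
Since $f(t+i)=e^{-2\pi(t+y)}f(t)$, we have $f(t)=k(t)-k(t+i)$. As
$|\re t|\to\infty$, the function $f$ decays exponentially in the strip
$-\frac14\le\im t\le0$, and $k$ decays exponentially in the strip
$-\frac14\le\im t\le\frac34$. We move the line of integration to
$\im t=-\frac14$. The integral then equals $2\pi i$ times the sum of the
residues of $k$ in the second strip. The poles are $t=-y$ and $t=i/2$, with
residues
\[
\frac{e^{-\pi iy^2}}{2\pi\cosh\pi y}\qquad\text{and}\qquad
\frac{e^{-\pi i/4}}{2\pi i\cosh\pi y}.\qedhere
\]
\end{proof}

\end{document}
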